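\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\Ca}{\mathcal C}
\newcommand{\dA}{\,dA}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gram}{Gram}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\title[A sharp condition for approximation in Fock space]
{A sharp growth condition for polynomial approximation in Fock space}
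\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $F$ be a nonzero entire function whose polynomial multiples lie in the
Fock space $\F_\alpha^2$. We prove that these multiples are dense in
$F\Hol(\C)\cap\F_\alpha^2$ whenever
$\sum_n n^{-1/2}\|z^nF\|_\alpha^{-1/n}=\infty$. This condition covers all
functions of quadratic type below $\alpha/2$, the case of the
Newman--Shapiro problem settled by Hou and Zhao, and it extends into the
critical type. It is also best possible. For $\omega$ convex in $\log r$,
the bound $|F(z)|\le e^{\alpha|z|^2/2-\omega(|z|)}$ forces density if and
only if $\int^\infty\sqrt{\omega(r)}\,r^{-2}\,dr=\infty$. Thus a deficit
$\omega(r)=r^2/(\log r)^p$ suffices exactly when $p\le2$. The proof combines
a determinant estimate with a Phragm\'en--Lindel\"of principle for
subharmonic functions dominated by a squared distance function.
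\end{abstract}
\maketitle

\section{Introduction}

Fix $\alpha>0$, and let $\Hol(\C)$ be the set of entire functions. The Fock
space $\F_\alpha^2$ consists of all $f\in\Hol(\C)$ for which the area integral
\[
 \|f\|_\alpha^2=\frac\alpha\pi\int_\C|f(z)|^2e^{-\alpha|z|^2}\dA(z)
\]
is finite. Its basic theory can be found in \cite{Zhu}.

Call an entire function $F\not\equiv0$ \emph{admissible} if
$z^nF\in\F_\alpha^2$ for all $n\ge0$. Such a function determines two closed
subspaces,
\[
 [F]_\alpha=\overline{F\,\C[z]}^{\,\F_\alpha^2},\qquad
 \M_\alpha(F)=F\Hol(\C)\cap\F_\alpha^2 .
\]
The first is contained in the second, and we ask when
\begin{equation}\label{eq-question}
 [F]_\alpha=\M_\alpha(F).
\end{equation}

This problem goes back to Newman and Shapiro \cite{NS}, who assumed that
$e^{az}F\in\F_\alpha^2$ for all $a\in\C$. In that case the exponential
multiples of $F$ also span $[F]_\alpha$ \cite[Lemma~4.1]{BB}. Newman and
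Shapiro proved \eqref{eq-question} for exponential polynomials. Borichev
\cite{Borichev} found an admissible function for which it fails. Belov and
Borichev \cite[Theorem~1.2]{BB} then answered the original question in the
negative: for each $\gamma<2$ they constructed a counterexample $F$ such
that $hF\in\F_\alpha^2$ for all entire $h$ of order at most $\gamma$.

The known positive results that depend on growth alone are expressed through
the quadratic type
\[
 \tau_2(F)=\limsup_{|z|\to\infty}\frac{\log|F(z)|}{|z|^2},
\]
which is at most $\alpha/2$ on $\F_\alpha^2$. Belov and Borichev
\cite[Theorem~1.5]{BB} obtained \eqref{eq-question} when $\tau_2(F)$ is
small. Recently Hou and Zhao \cite[Theorem~1.1]{HZ} obtained it whenever
$\tau_2(F)<\alpha/2$, which is the strongest result of this kind known to us.
In terms of a bound
\begin{equation}\label{eq-deficit}
 |F(z)|\le Ce^{\alpha|z|^2/2-\omega(|z|)},\qquad z\in\C,
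\end{equation}
a deficit $\omega(r)=\varepsilon r^2$ is therefore sufficient, whereas
$\omega(r)=r^\gamma$ with $\gamma<2$ is not. We determine where the
transition takes place. Our main result is a condition of Carleman type,
with no assumption on the zeros of $F$ or on the regularity of its growth.

\begin{theorem}\label{thm-main}
If $F$ is admissible and
\begin{equation}\label{eq-carleman}
 \sum_{n=1}^\infty\frac1{\sqrt n\,\|z^nF\|_\alpha^{1/n}}=\infty,
\end{equation}
then $[F]_\alpha=\M_\alpha(F)$.
\end{theorem}

When $\tau_2(F)<\alpha/2$ we have $\|z^nF\|_\alpha^{1/n}=O(\sqrt n)$, and
\eqref{eq-carleman} follows from the divergence of the harmonic series. So
Theorem~\ref{thm-main} contains the theorem of Hou and Zhao, which is not
used in its proof.

The converse direction is governed by the integral
\[
 \J(\omega)=\int_1^\infty\frac{\sqrt{\omega(r)}}{r^2}\,dr.
\]

\begin{theorem}\label{thm-example}
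Let $\omega\colon[0,\infty)\to[0,\infty)$ be nondecreasing with
$\J(\omega)<\infty$. Then there are an admissible function $F$ satisfying
\eqref{eq-deficit} and an entire function $V$ with $\tau_2(V)=0$ such that
$e^{az}F\in\F_\alpha^2$ for all $a\in\C$ and
\[
 FV\in\M_\alpha(F)\setminus[F]_\alpha .
\]
\end{theorem}

The two theorems match exactly.

\begin{corollary}\label{cor-sharp}
\begin{enumerate}
\item[\rm(i)] Let $\omega\colon[0,\infty)\to[0,\infty)$ be nondecreasing and
convex as a function of $\log r$, with $\omega(r)/\log r\to\infty$. Then
\eqref{eq-question} holds for every nonzero entire $F$ satisfying
\eqref{eq-deficit} if and only if $\J(\omega)=\infty$.
\item[\rm(ii)] Let $(M_n)_{n\ge0}$ be positive and logarithmically convex,
with $M_n^{1/n}\to\infty$. Then \eqref{eq-question} holds for every nonzero
entire $F$ with $\sup_n\|z^nF\|_\alpha/M_n<\infty$ if and only if
$\sum_{n\ge1}n^{-1/2}M_n^{-1/n}=\infty$.
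\end{enumerate}
\end{corollary}

For example, if $c>0$ and $\omega(r)=cr^2/(\log r)^p$ for large $r$, then
\eqref{eq-deficit} implies \eqref{eq-question} precisely when $p\le2$. For
$0<p\le2$ this bound allows the critical type $\tau_2(F)=\alpha/2$. For
$p>2$ we get a single counterexample $F$ such that $hF\in\F_\alpha^2$ for
all entire $h$ of order less than two. The corollary concerns growth
classes, and an individual function may satisfy \eqref{eq-question} without
satisfying \eqref{eq-carleman}. The product in \cite[Theorem~1.2]{HZ}, whose
deficit has order $r^{3/2}$, is an example.

The map $f\mapsto f(\cdot/\sqrt\alpha)$ is unitary from $\F_\alpha^2$ onto
$\F_1^2$. It multiplies $\|z^nf\|$ by $\alpha^{n/2}$ and replaces
$\omega(r)$ by $\omega(r/\sqrt\alpha)$, so it respects all the hypotheses
and conclusions above. From now on $\alpha=1$, and we omit it from the
notation.

The proof of Theorem~\ref{thm-main} starts as in \cite{BB,HZ}, with a unit
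vector $g=FV$ orthogonal to $[F]$ and the Cauchy transforms attached to it.
From these we form the entire function $S$ of \cite[Section~3.1]{HZ}. After
that the argument is different, and it uses neither lattices nor the sigma
function. In Section~\ref{sec-PL} we prove a Phragm\'en--Lindel\"of
principle, which takes the place of the comparison principle
\cite[Lemma~4.1]{HZ}, and deduce that $S\equiv0$. In Section~\ref{sec-main}
we show that $S\equiv0$ makes the reproducing kernel of $[F]$ too small to
be compatible with a lower bound coming from Gram determinants. The
condition $\J=\infty$ enters both steps. Section~\ref{sec-sharp} contains
the proofs of Theorem~\ref{thm-example} and Corollary~\ref{cor-sharp}.

We write $D(z,r)$ for an open disk and $|E|$ for the area of a set $E$.
Positive constants $c$ and $C$ may vary from line to line, and $X\asymp Y$
stands for $cY\le X\le CY$.

\section{Preliminaries}

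\subsection{Fock-space estimates and moments}

For $h\in\F^2$ put $p_h(z)=|h(z)|e^{-|z|^2/2}$, so that
$\int p_h^2\dA=\pi\|h\|^2$. The monomials are orthogonal with
$\|z^j\|^2=j!$, and we have the standard estimates \cite[Chapter~2]{Zhu}
\begin{equation}\label{eq-eval}
 p_h(z)\le\|h\|,\qquad p_h(z)^2\le C\int_{D(z,1)}p_h^2\dA .
\end{equation}

\begin{lemma}\label{lem-J}
Suppose that $m_k\ge0$, $\rho_k>0$ and
\[
 0\le\omega(r)\le C+\sum_km_k\log^+\frac r{\rho_k},\qquad r\ge1.
\]
If $\sum_k\sqrt{m_k}/\rho_k<\infty$, then $\J(\omega)<\infty$.
\end{lemma}

\begin{proof}
The square root is subadditive, and
$\int_\rho^\infty\sqrt{\log(r/\rho)}\,r^{-2}\,dr=\Gamma(3/2)/\rho$.
\end{proof}

Let $(M_n)_{n\ge0}$ be positive and logarithmically convex, with
$M_n^{1/n}\to\infty$. The ratios $\rho_n=M_n/M_{n-1}$ are nondecreasing and
unbounded, so
\begin{equation}\label{eq-ostrowski}
 \omega_M(r):=\sup_{n\ge0}\log\frac{M_0r^n}{M_n}
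 =\sum_{n\ge1}\log^+\frac r{\rho_n}.
\end{equation}
The next lemma adapts the classical passage between the Carleman and
Ostrowski forms of the quasianalyticity condition \cite[Chapter~IV]{Koosis}.

\begin{lemma}\label{lem-equiv}
The series $\sum_{n\ge1}n^{-1/2}M_n^{-1/n}$ diverges if and only if
$\J(\omega_M)=\infty$.
\end{lemma}

\begin{proof}
We may assume $M_0=1$. Then $R_n=M_n^{1/n}$ is the geometric mean of
$\rho_1,\dots,\rho_n$, so it is nondecreasing and $R_n\le\rho_n$. Since
$\omega_M(r)\ge n$ for $r\ge eR_n$,
\[
 \J(\omega_M)\ge\sum_{n:\,eR_n\ge1}\frac{\sqrt n-\sqrt{n-1}}{eR_n}
 \ge\frac1{2e}\sum_{n:\,eR_n\ge1}\frac1{\sqrt n\,R_n}.
\]
Conversely, grouping the terms of \eqref{eq-ostrowski} dyadically gives
$\omega_M(r)\le\sum_{j\ge0}2^j\log^+(r/R_{2^j})$, and
\[
 \frac{2^{j/2}}{R_{2^j}}\le2\sum_{2^{j-1}<n\le2^j}\frac1{\sqrt n\,R_n}.
\]
If the series converges, Lemma~\ref{lem-J} yields $\J(\omega_M)<\infty$.
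\end{proof}

For admissible $F$, the sequence $M_n=\|z^nF\|$ is logarithmically convex by
the Cauchy--Schwarz inequality. It is nondecreasing because $\|z^j\|$ is,
and $M_n^{1/n}\to\infty$ because $M_n\ge|z|^np_F(z)$ for every $z$. We
denote the corresponding function \eqref{eq-ostrowski} by $\omega_F$. Thus
\eqref{eq-carleman} is equivalent to $\J(\omega_F)=\infty$.

\subsection{Cauchy transforms}

If $a\in L^\infty(\C)\cap L^q(\C)$ for some $1\le q<2$, then
\[
 \Ca[a](z)=\frac1\pi\int_\C\frac{a(\zeta)}{z-\zeta}\dA(\zeta)
\]
is bounded and continuous. Indeed, $1/\zeta$ is integrable on $D(0,1)$ and
belongs to the dual of $L^q$ outside this disk. Moreover
$\bar\partial\,\Ca[a]=a$, and $\Ca[a]$ is smooth on every open set where $a$
is smooth. Given a unit vector $g\in\F^2$, define
\begin{equation}\label{eq-CT}
 \Ca_h=\Ca\bigl[h\overline g\,e^{-|\cdot|^2}\bigr]\quad(h\in\F^2),\qquad
 T(z)=\int_\C\frac{p_g(\zeta)^2}{1+|z-\zeta|^2}\dA(\zeta).
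\end{equation}
The following is a pointwise form of the first estimate in
\cite[Lemma~3.1]{BB}.

\begin{lemma}\label{lem-cauchy}
For $h\in\F^2$ we have $|\Ca_h(z)|^2\le C\|h\|^2T(z)$ with an absolute
constant $C$. In particular, $|\Ca_h|\le C\|h\|$ and $\Ca_h(z)\to0$ as
$z\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq-eval}, on $D(z,1)$ we have $p_h\le\|h\|$ and
$p_g^2\le C\int_{D(z,2)}p_g^2\dA\le CT(z)$. This bounds the integral of
$p_h(\zeta)p_g(\zeta)/|z-\zeta|$ over $D(z,1)$ by $C\|h\|\sqrt{T(z)}$. The
Cauchy--Schwarz inequality gives the same bound over the complement.
Finally, $T\le\pi$, and $T(z)\to0$ by dominated convergence.
\end{proof}

\subsection{The hyperbolic metric}

Let $\Omega\subset\C$ be open and omit at least two points. On each
component of $\Omega$, let $\lambda=\lambda_\Omega$ be the density of the
hyperbolic metric, normalized to be $(1-|z|^2)^{-1}$ for the unit disk; see
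\cite[Chapter~1]{Ahlfors}. Then $\Delta\log\lambda=4\lambda^2$. The density
decreases when the domain grows, so for $z\in\Omega$ and distinct
$a,b\notin\Omega$,
\begin{equation}\label{eq-hyp}
 \frac1{|b-a|}\,\lambda_{\C\setminus\{0,1\}}\Bigl(\frac{z-a}{b-a}\Bigr)
 \le\lambda(z)\le\frac1{\dist(z,\C\setminus\Omega)}.
\end{equation}
We need one consequence of the classical invariant form of Harnack's
inequality.

\begin{lemma}\label{lem-hyp}
If $U$ is positive and harmonic on $\Omega$, then $U\lambda$ is subharmonic
on $\Omega$.
\end{lemma}

\begin{proof}
A positive harmonic function $u$ on the unit disk satisfies
$|\nabla u(0)|\le2u(0)$. Composing $U$ with covering maps gives
$|\nabla U|\le2U\lambda$. Hence
$\Delta\log(U\lambda)=4\lambda^2-|\nabla U|^2/U^2\ge0$.
\end{proof}

\section{Proof of the main theorem}\label{sec-main}

\subsection{The auxiliary entire function}

Assume that Theorem~\ref{thm-main} is false for some $F$. Choosing a unit
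vector in $\M(F)\ominus[F]$, we arrive at the following situation:
\begin{equation}\label{eq-defect}
 \J(\omega_F)=\infty,\qquad V\in\Hol(\C),\qquad g=FV,\qquad \|g\|=1,
 \qquad g\perp[F].
\end{equation}
We use \eqref{eq-CT} with this $g$ and set, as in \cite{HZ},
\begin{equation}\label{eq-S}
 S=V\Ca_F-\Ca_g .
\end{equation}

\begin{lemma}\label{lem-S}
The function $S$ is entire, and $q\,\Ca_F=\Ca_{qF}$ for every polynomial $q$.
In particular, $z^n\Ca_F(z)$ is bounded for every $n\ge0$.
\end{lemma}

\begin{proof}
We have $\bar\partial S=(VF-g)\overline g\,e^{-|z|^2}=0$. For fixed $z$, the
function $\zeta\mapsto(q(z)-q(\zeta))/(z-\zeta)$ is a polynomial, so
\[
 q(z)\Ca_F(z)-\Ca_{qF}(z)
 =\Bigl\langle\frac{q(z)-q}{z-\cdot}\,F,\,g\Bigr\rangle=0.
\]
The last assertion follows from Lemma~\ref{lem-cauchy}.
\end{proof}

We shall prove in Proposition~\ref{prop-vanishing} that $S\equiv0$. The rest
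of this section derives a contradiction from that identity.

\subsection{A determinant estimate}

Consider the normalized diagonal of the reproducing kernel of $[F]$,
\[
 k(z)=\sup\bigl\{p_h(z)^2:h\in F\,\C[z],\ \|h\|\le1\bigr\}.
\]
This function is lower semicontinuous, and $0\le k\le1$ by \eqref{eq-eval}.

\begin{lemma}\label{lem-det}
For every admissible $F$ there is a constant $C$ such that
\[
 \omega_F(r)\le C+\frac1\pi\int_\C k(z)\log^+\frac r{|z|}\dA(z),\qquad r\ge1.
\]
\end{lemma}

\begin{proof}
Fix $n\ge1$ and let $X$ be the span of $F,zF,\dots,z^{n-1}F$. By the spectral
theorem, $X$ has an orthonormal basis $e_1,\dots,e_n$ for which
$ze_1,\dots,ze_n$ are mutually orthogonal. Writing $\Gram$ for the Gram
determinant, we have
\[
 \prod_{i=1}^n\|ze_i\|^2
 =\frac{\Gram(zF,\dots,z^nF)}{\Gram(F,\dots,z^{n-1}F)}
 =\frac{\dist(z^nF,X)^2}{\dist(F,zX)^2}.
\]
The second equality comes from computing $\Gram(F,\dots,z^nF)$ in two ways,
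by splitting off the last vector or the first one. Let $m\ge0$ be the order
of vanishing of $F$ at $0$. All functions in $zX$ vanish there to higher
order, so $\dist(F,zX)\ge c_F:=|F^{(m)}(0)|/\sqrt{m!}$. Therefore
$\prod_i\|ze_i\|\le\|z^nF\|/c_F$.

Each $\pi^{-1}p_{e_i}^2\dA$ is a probability measure. By concavity of the
logarithm,
\[
 \frac1\pi\int_\C p_{e_i}(z)^2\log|z|\dA(z)\le\log\|ze_i\|.
\]
Also $\sum_ip_{e_i}(z)^2$ is the supremum of $p_h(z)^2$ over the unit ball
of $X$, so it is at most $k(z)$. Summing over $i$, we obtain
\[
 \log\frac{c_Fr^n}{\|z^nF\|}
 \le\frac1\pi\int_\C\sum_{i=1}^np_{e_i}(z)^2\log\frac r{|z|}\dA(z)
 \le\frac1\pi\int_\C k(z)\log^+\frac r{|z|}\dA(z).
\]
Now take the supremum over $n$.
\end{proof}

\subsection{Mass estimates and the contradiction}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Assume \eqref{eq-defect}. Proposition~\ref{prop-vanishing} gives
$V\Ca_F=\Ca_g$. For $h=qF$ with $q$ a polynomial, Lemma~\ref{lem-S} then
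shows that
\[
 h\,\Ca_g=qFV\Ca_F=g\,\Ca_h .
\]
Taking the supremum over $\|h\|\le1$ and using Lemma~\ref{lem-cauchy}, we get
\begin{equation}\label{eq-key}
 k(z)|\Ca_g(z)|^2\le Cp_g(z)^2T(z),\qquad z\in\C.
\end{equation}

For $j\ge0$ put
\begin{gather*}
 A_j=\{e^j\le|z|<e^{j+1}\},\qquad A_j^*=\{e^{j-1}\le|z|<e^{j+2}\},\\
 \delta_j=\int_{A_j^*}p_g^2\dA,\qquad m_j=\int_{A_j}k\dA .
\end{gather*}
Then $\sum_j\delta_j\le3\pi$. If $z\in A_j$ and $\zeta\notin A_j^*$, then
$|z-\zeta|\ge|z|/2$. This has two consequences. First,
\begin{equation}\label{eq-T}
 T(z)\le\delta_j+Ce^{-2j},\qquad z\in A_j.
\end{equation}
Second, by dominated convergence,
\begin{equation}\label{eq-far}
 \frac1\pi\int_{\C\setminus A_j^*}\frac z{z-\zeta}\,p_g(\zeta)^2\dA(\zeta)
 \longrightarrow\|g\|^2=1\qquad(z\in A_j,\ j\to\infty).
\end{equation}

The remaining part of $z\,\Ca_g(z)$ is small off the set
\[
 E_j=\Bigl\{z\in A_j:\frac{|z|}\pi\int_{A_j^*}
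       \frac{p_g(\zeta)^2}{|z-\zeta|}\dA(\zeta)>\frac14\Bigr\}.
\]
Among sets $E$ of given area, $\int_E|z-\zeta|^{-1}\dA(z)$ is largest for a
disk centered at $\zeta$, so it is at most $2\sqrt{\pi|E|}$. Integrating the
defining inequality over $E_j$ gives $|E_j|\le Ce^j\delta_j\sqrt{|E_j|}$,
that is,
\[
 |E_j|\le Ce^{2j}\delta_j^2 .
\]
By \eqref{eq-far}, for large $j$ we have $|z\,\Ca_g(z)|\ge1/2$ on
$A_j\setminus E_j$. We use $k\le1$ on $E_j$, and \eqref{eq-key} and
\eqref{eq-T} on $A_j\setminus E_j$. For large $j$ this yields
\[
 m_j\le|E_j|+Ce^{2j}\int_{A_j}p_g^2\,T\dA\le C\bigl(e^{2j}\delta_j^2+1\bigr).
\]
Hence $\sqrt{m_j}\,e^{-j}\le C(\delta_j+e^{-j})$, which is summable. On the
other hand, Lemma~\ref{lem-det} gives
\[
 \omega_F(r)\le C+\log r+\sum_{j\ge0}m_j\log^+\frac r{e^j},\qquad r\ge1,
\]
where the first two terms account for the unit disk. Lemma~\ref{lem-J} now
implies $\J(\omega_F)<\infty$, contrary to \eqref{eq-defect}.
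\end{proof}

\section{A Phragm\'en--Lindel\"of principle and the vanishing of $S$}
\label{sec-PL}

\subsection{A Phragm\'en--Lindel\"of principle}

The existence of a large positive harmonic function on an open set forces
the set to be narrow. The next theorem says when it is too narrow to carry a
subharmonic function that vanishes quadratically at the boundary.

\begin{theorem}\label{thm-PL}
Let $\omega\colon[0,\infty)\to[0,\infty)$ be nondecreasing and convex as a
function of $\log r$, with $\J(\omega)=\infty$. Let $K\subset\C$ be closed,
and suppose that there is a harmonic function $U$ on $\Omega=\C\setminus K$
with $U(z)\ge\omega(|z|)$. If $w$ is continuous and subharmonic on $\C$ and
\[
 0\le w(z)\le\dist(z,K)^2,\qquad z\in\C,
\]
then $w\equiv0$.
\end{theorem}

Adding $1$ to $U$, we may assume $U>0$. The set $K$ is unbounded. Otherwise
the mean of $U$ over large circles $|z|=r$ would be affine in $\log r$, and
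$\omega(r)=O(\log r)$ would contradict $\J(\omega)=\infty$. In particular,
$\lambda=\lambda_\Omega$ is defined. We first move the growth of $\omega$ to
radii at which $\lambda$ can be bounded from below.

\begin{lemma}\label{lem-radii}
Under the hypotheses of Theorem~\ref{thm-PL}, there are $c_0>0$, numbers
$m_k\ge0$, and radii $r_k$ with $r_{k+1}\ge er_k$ $(k\ge1)$, such that
\begin{enumerate}
\item[\rm(i)] $\sum_km_k\log^+(e|z|/r_k)\le U(z)$ on $\Omega$;
\item[\rm(ii)] $\sum_k\sqrt{m_k}/r_k=\infty$;
\item[\rm(iii)] $\lambda(z)\ge c_0/r_k$ for $z\in\Omega$ with $|z|=r_k$;
\item[\rm(iv)] $w(z)\le4r_k^2$ for $|z|\le r_k$.
\end{enumerate}
The first radius $r_1$ can be taken arbitrarily large.
\end{lemma}

\begin{proof}
Fix $a_0\in K$ and any integer $j_0\ge0$ with $|a_0|\le e^{j_0-2}$. Let
$t_1<t_2<\cdots$ be the integers $j\ge j_0$ for which $K$ meets the annulus
$\{e^{j-1}\le|z|\le e^{j+1}\}$, and put $r_k=e^{t_k+2}$. Define $\ell$ on
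$\R$ to be zero on $(-\infty,t_1]$, equal to
$\omega(e^{t_k})-\omega(e^{t_1})$ at $t_k$, and affine on each
$[t_k,t_{k+1}]$. This function is nondecreasing and convex, so
\[
 \ell(t)=\sum_km_k\max\{t-t_k,0\}\quad\text{with } m_k\ge0.
\]
Convexity gives $\omega(e^t)\le\omega(e^{t_1})+\ell(t)$, and (ii) follows
from Lemma~\ref{lem-J}.

Assertion (i) says that $\ell(t-1)\le U(z)$, where $t=\log|z|$. This is clear
for $t\le t_1$. If $t_k\le t\le t_k+1$, then
$\ell(t-1)\le\ell(t_k)\le\omega(|z|)\le U(z)$. In the remaining case
$t\in[t_k,t_{k+1}]$ with $t_{k+1}\ge t_k+2$. Then $K$ misses the closed
annulus $\{e^{t_k}\le|z|\le e^{t_{k+1}}\}$. The function $U-\ell(\log|z|)$
is harmonic inside this annulus and nonnegative on its boundary. Hence
$U(z)\ge\ell(t)\ge\ell(t-1)$.

There is $a_k\in K$ with $e^{-3}r_k\le|a_k|\le e^{-1}r_k$, while
$|a_0|\le e^{-4}r_k$. For $|z|=r_k$, the point $(z-a_0)/(a_k-a_0)$ therefore
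lies in a fixed compact subset of $\C\setminus\{0,1\}$. So (iii) follows
from \eqref{eq-hyp}. Finally, $w(z)\le|z-a_0|^2$ gives (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-PL}]
We construct one superharmonic barrier for each disk $D(0,r_k)$ and pass
from large disks to small ones. Fix $\theta_1>0$, put $b_1=s_1=0$ and
$\psi_1\equiv0$, and define successively
\begin{equation}\label{eq-recursion}
\begin{aligned}
 b_{k+1}&=b_k+\tfrac12\theta_km_k,&
 \psi_{k+1}(z)&=\psi_k(z)+\tfrac12\theta_km_k\log^+\frac{e|z|}{r_k},\\
 s_{k+1}&=s_k+\tfrac12\theta_k\bigl(\sqrt{b_{k+1}}-\sqrt{b_k}\bigr),\quad&
 \theta_{k+1}&=\theta_k+\frac{c_0}{r_k}(s_{k+1}-s_k).
\end{aligned}
\end{equation}
All four sequences are nondecreasing. By the monotonicity of $\theta_k$ and
Lemma~\ref{lem-radii}(i),
\begin{equation}\label{eq-sizes}
 s_k\le\tfrac12\theta_k\sqrt{b_k},\qquad
 \psi_{k+1}\le\tfrac12\theta_kU\quad\text{on }\Omega.
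\end{equation}

We claim that
\begin{equation}\label{eq-blowup}
 b_{N+1}\ge4r_N^2\quad\text{for some }N.
\end{equation}
If not, then for every $k$
\[
 0\le\frac{\theta_{k+1}}{\theta_k}-1
 =\frac{c_0}{2r_k}\bigl(\sqrt{b_{k+1}}-\sqrt{b_k}\bigr)\le c_0 .
\]
Put $x_k=\theta_k^{-1/2}/r_k$. Since $1-(1+y)^{-1/2}\ge cy$ for
$0\le y\le c_0$, we obtain
\[
 \theta_k^{-1/2}-\theta_{k+1}^{-1/2}
 \ge c\,x_k\bigl(\sqrt{b_{k+1}}-\sqrt{b_k}\bigr).
\]
Now sum by parts, using $b_1=0$, $x_{k+1}\le x_k/e$ and
$b_{k+1}\ge\theta_km_k/2$. For every $n$ this gives
\[
 \theta_1^{-1/2}\ge c\sum_{k=1}^n(x_k-x_{k+1})\sqrt{b_{k+1}}
 \ge\frac{c(1-1/e)}{\sqrt2}\sum_{k=1}^n\frac{\sqrt{m_k}}{r_k},
\]
which contradicts Lemma~\ref{lem-radii}(ii). This proves \eqref{eq-blowup}.

Define
\[
 \Phi_k=(\theta_k-s_k\lambda)U-\psi_k+b_k\quad\text{on }\Omega,\qquad
 O_k=\{w>b_k\}\subset\Omega .
\]
The set $O_k$ is open. The function $\Phi_k$ is continuous, and it is
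superharmonic by Lemma~\ref{lem-hyp}. The upper bound in \eqref{eq-hyp} gives
$\lambda^2w\le1$. So on $O_k$ we have $\lambda\sqrt{b_k}\le1$, and
\eqref{eq-sizes} yields
\[
 \Phi_k\ge\tfrac12\theta_kU-\psi_k+b_k\ge\psi_{k+1}-\psi_k+b_k .
\]
On the circle $|z|=r_k$ we have $\psi_{k+1}-\psi_k=b_{k+1}-b_k$. Consequently,
\begin{equation}\label{eq-lower}
 \Phi_k\ge b_k\ \text{ on }O_k,\qquad
 \Phi_k\ge b_{k+1}\ \text{ on }O_k\cap\{|z|=r_k\}.
\end{equation}
The same identity, with \eqref{eq-recursion} and Lemma~\ref{lem-radii}(iii),
shows that
\begin{equation}\label{eq-order}
 \Phi_{k+1}-\Phi_k=(s_{k+1}-s_k)\Bigl(\frac{c_0}{r_k}-\lambda\Bigr)U\le0
 \quad\text{on }\Omega\cap\{|z|=r_k\}.
\end{equation}

We now prove, for $k=N,N-1,\dots,1$, that
\begin{equation}\label{eq-induction}
 w\le\Phi_k\quad\text{on }O_k\cap D(0,r_k).
\end{equation}
Let $z\in O_k$ with $|z|=r_k$. If $w(z)\le b_{k+1}$, then
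$w(z)\le\Phi_k(z)$ by \eqref{eq-lower}. For $k=N$ this is the only case, by
\eqref{eq-blowup} and Lemma~\ref{lem-radii}(iv). If $k<N$ and
$w(z)>b_{k+1}$, then $z\in O_{k+1}\cap D(0,r_{k+1})$. The induction
hypothesis and \eqref{eq-order} give $w(z)\le\Phi_{k+1}(z)\le\Phi_k(z)$.
At every other boundary point of $O_k\cap D(0,r_k)$ we have $w=b_k$, so the
upper limit of $w-\Phi_k$ there is nonpositive by \eqref{eq-lower}. Since
$w-\Phi_k$ is subharmonic, the maximum principle proves
\eqref{eq-induction}.

For $k=1$ we conclude that $w\le\theta_1U$ on $\{w>0\}\cap D(0,r_1)$. Here
$\theta_1>0$ is arbitrary and $r_1$ does not depend on it. Hence $w=0$ on
$D(0,r_1)$. As $r_1$ can be arbitrarily large, $w\equiv0$.
\end{proof}

\subsection{A subharmonic envelope}

Let $F$ be admissible and put
\[
 Q(z)=\frac{|z|^2}2-\log|F(z)|-\log(1+|z|),\qquad\text{so that}\qquad
 e^{-Q}=(1+|z|)p_F .
\]
This is a continuous function with values in $(-\infty,\infty]$. Let
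$\mathcal U$ be the family of subharmonic functions $u\le Q$ on $\C$ such
that $u(z)\le N\log(2+|z|)$ for some $N$ depending on $u$. With
$M_n=\|z^nF\|$, the estimate \eqref{eq-eval} gives
$(1+|z|)|z|^np_F(z)\le2M_{n+1}$. Thus
\begin{equation}\label{eq-monomials}
 n\log|z|-\log(2M_{n+1})\in\mathcal U,\qquad n\ge0.
\end{equation}
The maximum principle, applied on disks whose boundaries avoid the zeros of
$F$, shows that $\mathcal U$ is locally uniformly bounded above. Let $U$ be
the upper semicontinuous regularization of $\sup\mathcal U$. Then $U$ is
subharmonic, and $U\le Q$ by the continuity of $Q$.

Envelopes of this kind are familiar from weighted potential theory
\cite{ST}. The quadratic bound in the next proof is the usual growth
estimate near the contact set of an obstacle problem; compare
\cite{Caffarelli}.

\begin{lemma}\label{lem-envelope}
Suppose that $\J(\omega_F)=\infty$. If $w$ is continuous and subharmonic on
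$\C$ and $0\le w\le Q-U$, then $w\equiv0$.
\end{lemma}

\begin{proof}
The function $W=Q-U$ is nonnegative and lower semicontinuous, so $K=\{W=0\}$
is closed. Every point outside $K$ is the center of a closed disk $B$ with
$\sup_BU<\inf_BQ$. The family $\mathcal U$ is stable under finite maxima and
under Poisson modification in $B$. By Perron's argument
\cite[Section~4.1]{Ransford}, $\sup\mathcal U$ is harmonic inside $B$. Hence
$U$ is harmonic on $\C\setminus K$.

With $\rho_n=M_n/M_{n-1}$, it follows from \eqref{eq-monomials} that
\[
 U(z)+\log(2M_1)\ge\omega(|z|),\qquad
 \omega(r):=\sup_{n\ge0}\log\frac{M_1r^n}{M_{n+1}}
 =\sum_{n\ge2}\log^+\frac r{\rho_n}.
\]
The function $\omega$ is nonnegative, nondecreasing and convex in $\log r$.
It differs from $\omega_F$ by $\log^+(r/\rho_1)$, so $\J(\omega)=\infty$. As
noted after Theorem~\ref{thm-PL}, this forces $K\ne\varnothing$.

The function $W-|z|^2/2=-\log|F|-\log(1+|z|)-U$ is superharmonic. Therefore,
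for $a\in K$, the mean of $W$ over $D(a,\rho)$ is at most $\rho^2/4$. If
$z\notin K$, choose $a\in K$ with $|z-a|=d:=\dist(z,K)$. Then
\[
 w(z)\le\frac1{\pi d^2}\int_{D(z,d)}w\dA
 \le\frac1{\pi d^2}\int_{D(a,2d)}W\dA\le4d^2 .
\]
Also $w=0$ on $K$. Theorem~\ref{thm-PL} applies to $w/4$ and completes the
proof.
\end{proof}

\subsection{Vanishing of the auxiliary function}

We return to \eqref{eq-defect}. The envelope controls the Cauchy transform
$\Ca_F$ through the factorization known as the similarity principle of Bers
and Vekua \cite{Vekua}.

\begin{lemma}\label{lem-decay}
Under \eqref{eq-defect}, the function $|\Ca_F|e^U$ is bounded on $\C$.
\end{lemma}

\begin{proof}
Consider the open set $E=\{|\Ca_F|>e^{-Q}\}$. Put
$a=\bar\partial\Ca_F/\Ca_F$ on $E$ and $a=0$ elsewhere. Since
$|\bar\partial\Ca_F|=p_Fp_g$, we have $|a(z)|\le p_g(z)/(1+|z|)$. Thus $a$ is
bounded, and $a\in L^{3/2}(\C)$ by H\"older's inequality. So $\kappa=\Ca[a]$
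is bounded and continuous, and $\Ca_Fe^{-\kappa}$ is holomorphic on $E$.

Let $u\in\mathcal U$. Off $E$, and in particular on $\partial E$, we have
$|\Ca_F|e^u\le e^{u-Q}\le1$. The function $|\Ca_F|e^u$ is upper
semicontinuous. It tends to zero at infinity by Lemma~\ref{lem-S}, because
$u$ has logarithmic growth. The maximum principle for the subharmonic
function $\log|\Ca_Fe^{-\kappa}|+u$ on $E$ now gives
\[
 |\Ca_F|e^u\le e^{2\|\kappa\|_\infty}\quad\text{on }\C.
\]
The bound is independent of $u$. Since $\Ca_F$ is continuous, it passes to
the regularized supremum $U$.
\end{proof}

\begin{proposition}\label{prop-vanishing}
Under \eqref{eq-defect}, the function $S$ in \eqref{eq-S} vanishes
identically.
\end{proposition}

\begin{proof}
Off the zeros of $F$ we have $|V|=p_g/p_F\le(1+|z|)e^Q$. By
Lemmas~\ref{lem-decay} and~\ref{lem-cauchy}, and because $Q\ge U$,
\[
 |S(z)|\le C(1+|z|)e^{Q(z)-U(z)},\qquad z\in\C.
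\]
Hence the entire function $S_1(z)=(S(z)-S(0))/z$ satisfies
$|S_1|\le C_1e^{Q-U}$ for some $C_1$. Lemma~\ref{lem-envelope}, applied to
$w=\log^+(|S_1|/C_1)$, shows that $S_1$ is bounded. So $S$ is a polynomial.

Suppose that $S\not\equiv0$. Since $\Ca_g\to0$ at infinity,
$|V\Ca_F|=|S+\Ca_g|\ge c$ outside a disk. By Lemma~\ref{lem-S},
$|V(z)|/|z|^n\to\infty$ as $z\to\infty$ for every $n$. The case $n=0$ shows
that $V$ is a polynomial, and the case $n=\deg V$ is then impossible.
\end{proof}

\section{Sharpness}\label{sec-sharp}

We construct a function $F$ that is almost as large as \eqref{eq-deficit}
permits on the boundary of a curvilinear quadrant, and much smaller inside
it. Approximating polynomials are then controlled on the boundary, and the
maximum principle carries this control to the interior. This kind of
obstruction is classical in weighted approximation; for earlier
counterexamples in the Fock space see \cite{Borichev,BB}. The point here is
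to choose the quadrant so that only $\J(\omega)<\infty$ is needed.

We use the multiplier theorem of Marco, Massaneda and Ortega-Cerd\`a. They
prove it for doubling measures $\Delta v$, in terms of an adapted metric
which is comparable to the Euclidean one in the following case.

\begin{lemma}[{\cite[Section~2.4]{MMO}}]\label{lem-multiplier}
Let $v$ be subharmonic on $\C$ with $c\,dA\le\Delta v\le C\,dA$. Then there
is an entire function $F$ whose zero set $Z$ is uniformly separated, such
that $\sup_z\dist(z,Z)<\infty$ and
\[
 |F(z)|\asymp e^{v(z)}\dist(z,Z),\qquad z\in\C.
\]
\end{lemma}

Let $\omega$ be as in Theorem~\ref{thm-example}. Since $\omega$ is
nondecreasing and $\J(\omega)<\infty$, the numbers
$a_j=2e^{-j}\sqrt{1+\omega(e^{j+1})}$, $j\ge0$, are summable. Let
$\eta\in(0,1)$ be a small absolute constant, to be fixed in
Lemma~\ref{lem-P}. Choose $j_0$ with $\sum_{j\ge j_0}a_j\le\eta/6$ and put
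\[
 \mu(\zeta)=\sum_{j\ge j_0}\frac{a_j}{\cosh((\zeta-j)/8)},\qquad
 |\im\zeta|<\pi.
\]
This function is holomorphic. On $\R$ it is positive and integrable, tends
to zero at infinity, and satisfies
\begin{equation}\label{eq-mu-real}
 \mu\le\eta/6,\qquad|\mu'|\le\mu/8,\qquad|\mu''|\le\mu/64 .
\end{equation}
For real $x$ and $|y|\le\pi/8$ we have
$\cos y\cosh x\le|\cosh(x+iy)|\le\cosh x$, $|\arg\cosh(x+iy)|\le|y|$ and
$|\tanh(x+iy)|\le1$. Applying these bounds termwise at $\zeta=t+i\vartheta$
gives
\begin{equation}\label{eq-mu-complex}
 |\arg\mu(\zeta)|\le\frac{|\vartheta|}8,\qquad
 \frac{\mu(t)}2\le\re\mu(\zeta)\le|\mu(\zeta)|\le2\mu(t),\qquad
 |\mu'(\zeta)|\le\frac{\mu(t)}4.
\end{equation}

Write $z=re^{i\vartheta}$ and $t=\log r$, and let $\Sigma$ be the half-plane
$|\vartheta|<\pi/2$. Define
\[
 L(z)=r^2\mu(t)^2\quad(z\in\C),\qquad
 \Psi(z)=\eta z^2\mu(\log z)\quad(z\in\Sigma),
\]
with $L(0)=0$. For $j\le t\le j+1$ and $j\ge j_0$ we have $\mu(t)\ge a_j/2$.
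Also $\mu(t)\ge\mu(0)e^{-t/8}$ for $t\ge0$, by \eqref{eq-mu-real}. Hence
\begin{equation}\label{eq-L}
 L(z)\ge\omega(r)\quad(r\ge e^{j_0}),\qquad L(z)\ge cr^{7/4}\quad(r\ge1).
\end{equation}
By \eqref{eq-mu-complex}, the argument
$\varphi=2\vartheta+\arg\mu(\log z)$ of $\Psi(z)$ has the sign of
$\vartheta$, and
\begin{equation}\label{eq-arg}
 \tfrac{15}8|\vartheta|\le|\varphi|\le\tfrac{17}8|\vartheta|,\qquad
 \tfrac12\eta r^2\mu(t)\le|\Psi(z)|\le2\eta r^2\mu(t).
\end{equation}
If $\pi/3\le|\vartheta|<\pi/2$, then $5\pi/8\le|\varphi|\le17\pi/16$ and
$\cos\varphi\le-1/3$. Therefore
\begin{equation}\label{eq-negative}
 \re\Psi(z)\le-\tfrac16\eta r^2\mu(t)\le-L(z),\qquad
 \pi/3\le|\vartheta|<\pi/2.
\end{equation}
Put $u=\max\{\re\Psi,0\}$ on $\Sigma$ and $u=0$ elsewhere.

\begin{lemma}\label{lem-P}
If $\eta$ is small enough, there is a function $P\in C^1(\C)$ with
\[
 u+L\le P\le u+2L,\qquad|\nabla P|\le C\sqrt L,\qquad|\Delta P|\le1,
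\]
where the Laplacian is taken in the sense of distributions.
\end{lemma}

\begin{proof}
Fix a smooth convex function $\Theta$ on $\R$ that equals $\max\{x,0\}$ for
$|x|\ge1$. Then $0\le\Theta(x)-\max\{x,0\}\le1$ and $0\le\Theta'\le1$, while
$\Theta-x\Theta'$ and $\Theta''$ vanish for $|x|\ge1$. Set
\[
 P=L+L\,\Theta(x)\ \text{ with }\ x=\frac{\re\Psi}L\ \text{ on }\Sigma,
 \qquad P=L\ \text{ elsewhere}.
\]
The first pair of inequalities is immediate. By \eqref{eq-negative}, $P=L$
for $|\vartheta|\ge\pi/3$, so $P$ is smooth on $\C\setminus\{0\}$. On
$\Sigma$, since $\re\Psi$ is harmonic,
\begin{align*}
 \nabla P&=(1+\Theta-x\Theta')\nabla L+\Theta'\,\nabla\re\Psi,\\
 \Delta P&=(1+\Theta-x\Theta')\Delta L
           +\Theta''\,\frac{|\nabla\re\Psi-x\nabla L|^2}L .
\end{align*}
From \eqref{eq-mu-real} and \eqref{eq-mu-complex} we get, with absolute
constants,
\[
 |\nabla L|\le C\eta\sqrt L,\qquad|\Delta L|\le C\eta^2,\qquad
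 |\Psi'|\le C\eta\sqrt L .
\]
Thus $|\nabla P|\le C\sqrt L$ and $|\Delta P|\le C\eta^2$ off the origin,
where $C$ depends only on $\Theta$. As $\nabla P=O(|z|)$, the origin
contributes nothing to $\Delta P$. Choose $\eta$ with $C\eta^2\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-example}]
The function $v=|z|^2/2-P$ satisfies $1\le\Delta v\le3$. Let $F$ and $Z$ be
given by Lemma~\ref{lem-multiplier}. Then
\begin{equation}\label{eq-F}
 p_F(z)\asymp e^{-P(z)}\dist(z,Z),\qquad p_F\le Ce^{-u-L}.
\end{equation}
By \eqref{eq-L}, $F$ satisfies \eqref{eq-deficit}, and all its polynomial
and exponential multiples belong to $\F^2$.

Next we construct $V$, a function of Mittag-Leffler type. Take a smooth
cutoff $0\le\chi\le1$ with bounded gradient, supported in
$\{r\ge1,\ |\vartheta|\le5\pi/12\}$ and equal to $1$ on
$\{r\ge2,\ |\vartheta|\le\pi/3\}$. By \eqref{eq-negative} and \eqref{eq-L},
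the function $e^\Psi\bar\partial\chi$ is bounded and integrable. Hence
\[
 V=\chi e^\Psi-\Ca\bigl[e^\Psi\bar\partial\chi\bigr]
\]
is entire and differs from $\chi e^\Psi$ by a bounded function. In
particular $|V|\le Ce^u$. Since $u=o(r^2)$, we have $\tau_2(V)=0$, and
\eqref{eq-F} gives $FV\in\F^2$. On the positive axis $\Psi(r)\to+\infty$, so
\begin{equation}\label{eq-V}
 \log|V(r)|=\Psi(r)+o(1),\qquad r\to+\infty.
\end{equation}

Now let $q$ be a polynomial with $\|qF\|\le1$. All constants below are
independent of $q$. By \eqref{eq-eval} and \eqref{eq-F},
$|q(z)|\le Ce^{P(z)}/\dist(z,Z)$. The maximum principle in small disjoint
disks of a fixed radius about the points of $Z$ gives
$\log|q(z)|\le C+\max_{|\zeta-z|\le1}P(\zeta)$ for all $z$. The function
$\sqrt L$ is Lipschitz by \eqref{eq-mu-real}, so Lemma~\ref{lem-P} yields
\begin{equation}\label{eq-q}
 \log|q(z)|\le P(z)+C\bigl(1+\sqrt{L(z)}\bigr)
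 \le u(z)+C_1\bigl(1+L(z)\bigr).
\end{equation}

Let $G=\{z\in\Sigma:\re\Psi(z)>0\}$. This open set contains the positive
axis, and $u=0$ on $\partial G$. By \eqref{eq-negative} and \eqref{eq-arg},
on $\overline G\setminus\{0\}$ we have $|\vartheta|\le\pi/3$ and
$|\varphi|\le\pi/2$. We need a harmonic majorant of $L$ on $G$. Put
\[
 I(\zeta)=\int_0^\infty\mu(\zeta+s)\,ds,\qquad
 H(z)=\re\bigl(\Psi(z)I(\log z)\bigr).
\]
Because $\mu\in L^1(\R)$, the function $I$ is bounded and holomorphic in the
strip, $I'=-\mu$, and $I(t)\to0$ as $t\to+\infty$. So $H$ is harmonic on
$\Sigma$ and tends to zero at the origin. From
$\mu(t+s)\ge e^{-s/8}\mu(t)$ and \eqref{eq-mu-complex} we get
\[
 \re I(t+i\vartheta)\ge4\mu(t),\qquad
 -\im I(t+i\vartheta)=\int_0^\vartheta\re\mu(t+iy)\,dy .
\]
The last integral has the sign of $\vartheta$ and modulus at least
$|\vartheta|\mu(t)/2$. Together with \eqref{eq-arg}, this shows that on
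$\overline G$
\[
 H=|\Psi|\bigl(\cos\varphi\,\re I-\sin\varphi\,\im I\bigr)
 \ge|\Psi|\,\mu(t)\Bigl(4\cos\varphi+\frac4{17}\varphi\sin\varphi\Bigr)
 \ge c_1L
\]
for some $c_1>0$.

The function $\log|q|-C_1-(C_1/c_1)H$ is subharmonic on $G$. It is
nonpositive on $\partial G$ by \eqref{eq-q}. It tends to $-\infty$ at
infinity in $G$ by \eqref{eq-L}, because $q$ is a polynomial. The maximum
principle therefore gives
\begin{equation}\label{eq-axis}
 \log|q(r)|\le C_1+\frac{C_1}{c_1}\Psi(r)I(\log r),\qquad r>0.
\end{equation}
If $FV\in[F]$, there are polynomials $q_n$ with $q_nF\to FV$ in $\F^2$. The
norms $\|q_nF\|$ are bounded, and $q_n\to V$ pointwise off $Z$. Then
\eqref{eq-axis} implies
$\log|V(r)|\le C+C\Psi(r)I(\log r)=o(\Psi(r))$, which contradicts
\eqref{eq-V}. Hence $FV\notin[F]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-sharp}]
(i) If $\J(\omega)<\infty$, Theorem~\ref{thm-example} supplies a
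counterexample. Suppose that $\J(\omega)=\infty$ and that $F\not\equiv0$
satisfies \eqref{eq-deficit}. Then $F$ is admissible. For large $r$, let
$\nu\ge2$ be the right derivative of $\omega(e^t)$ at $t=\log r$, and put
$n=\lfloor\nu\rfloor-2$ and $B=r^\nu e^{-\omega(r)}$. By convexity,
$\rho^\nu e^{-\omega(\rho)}\le B$ for all $\rho>0$. Hence
$B\ge e^{-\omega(1)}$, and $|z|^np_F(z)\le CB(1+|z|)^{-2}$ with $C$
independent of $r$. So $\|z^nF\|\le CB$ and
\[
 \omega_F(r)\ge n\log r-\log B-C\ge\omega(r)-3\log r-C .
\]
It follows that $\J(\omega_F)=\infty$. Lemma~\ref{lem-equiv} and
Theorem~\ref{thm-main} give \eqref{eq-question}.

(ii) If the series diverges, Theorem~\ref{thm-main} applies. If it
converges, Lemma~\ref{lem-equiv} shows that
$\omega(r)=\omega_M(r)+2\log(1+r)$ satisfies $\J(\omega)<\infty$. The
function $F$ of Theorem~\ref{thm-example} then obeys
$|z|^np_F(z)\le CM_n(1+|z|)^{-2}$ for all $n$. Thus $\|z^nF\|\le CM_n$,
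although $[F]\ne\M(F)$.
\end{proof}

\noindent\textbf{AI Disclosure.}\enspace
This paper, including its proofs, was written by an AI system.

\end{document}
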